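\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Deciding the Pierce--Birkhoff Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Pierce--Birkhoff conjecture being false, one would like to know which piecewise polynomial functions are sups of infs of polynomials. We show that this is decidable in every dimension. When a representation exists, there is one whose degrees are bounded by a computable function of the complexity of the given function, independently of its coefficients. The representable members of a semialgebraic family therefore form a semialgebraic set. We also show that the conjecture cannot be repaired by allowing further piecewise polynomial operations of bounded arity.
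\end{abstract}

\section*{Introduction}

The Pierce--Birkhoff conjecture \cite{BP,HI} asserts that every continuous function on $\R^n$ which is polynomial on each of finitely many semialgebraic pieces can be written $\max_i\min_j p_{ij}$, with finitely many polynomials $p_{ij}$. As in \cite{GLM}, we call a function of this form Inf--Sup definable, or ISD. The conjecture holds for $n\le 2$ (\cite{Ma}, see also \cite{De}), and the virtual roots of \cite{GLM} were devised in the hope of carrying that proof further. It also holds for polyhedral pieces \cite{LL}, and in three variables away from finitely many small balls \cite{Ma2}. But it is false in general: Lai, Lim and Ren \cite{LLR} have given a counterexample in $30$ variables, and they report others in as few as five.

The problem thus becomes that of recognizing the ISD functions. The difficulty lies in the degree of the $p_{ij}$. For a homogeneous function a scaling argument bounds it \cite{LLR}. In general no bound was available, so that the search for a representation never ends when there is none. Madden \cite{Mad} showed that failure is always witnessed by two points of the real spectrum which no polynomial separates. Such a pair is an infinite object, it has to be tested against polynomials of every degree, and it cannot always be taken to be a pair of half-branches (Example \ref{ex:nash}).

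Our main step is to replace Madden's witness by a finite certificate. We first translate it into finitely many sign conditions on vector spaces over a tower of function fields. We then show that conditions of this kind descend to the residue fields of a valuation, where the transcendence degree is smaller. The results are the following.
\begin{itemize}
\item[1)] An ISD function of complexity $d$ in $n$ variables has a representation of degree at most $D(n,d)$, where $D$ is computable. In a given complexity, being ISD is a semialgebraic condition on the coefficients (Theorem \ref{th:main}).
\item[2)] There is an algorithm which decides whether a given function is ISD, and another which decides the conjecture in any given dimension and complexity (Theorem \ref{th:decide}).
\item[3)] For every $k$, some continuous piecewise quadratic function is not a superposition of continuous piecewise polynomial functions of $k$ variables (Theorem \ref{th:arity}). So no finite list of such operations can take the place of sup and inf.
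\end{itemize}

The first two results hold on arbitrary semialgebraic domains, with no continuity assumption. The closest earlier theorem is that of Acquistapace, Andradas and Broglia \cite{AAB}, who decide whether two semialgebraic sets are separated by one polynomial, also by descending along valuations. Here the separating polynomial varies with the pair of points and must have a prescribed size, and we use the model theory of valued fields instead of spaces of orderings. The use of ultraproducts to obtain degree bounds goes back to \cite{DS}. The third result is built on the example of \cite{LLR}.

We have no explicit estimate for $D(n,d)$. Nor do we settle the conjecture in dimensions three and four; we only reduce it, one complexity at a time, to a finite computation.

\medskip\noindent The plan of the paper is as follows.
\renewcommand\contentsname{\relax}
\vspace{-3em}
\tableofcontents

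\bigskip
The theorems concern functions over $\R$, but the certificates have to be constructed over an arbitrary real closed field, which is denoted by $R$ throughout.

\section{General tools}

We write $A=R[X_1,\dots,X_n]$.

\begin{definition}
A \emph{type} is a triple $(n,d,\Sigma)$ with $\Sigma\subset\{-,0,+\}^d$. A function $f$ of this type is given by polynomials $h_1,\dots,h_d$ and $f_\sigma$ ($\sigma\in\Sigma$) of degree at most $d$. Its domain $S$ is the set of points where the sign vector $\sigma$ of $(h_1,\dots,h_d)$ lies in $\Sigma$, and at such a point $f=f_\sigma$. We say that $f$ has \emph{complexity} at most $d$, and we write $\theta$ for the list of all the coefficients.
\end{definition}

Every piecewise polynomial function on a semialgebraic set is of some type. The same data define $S(K)$ and $f$ over any ordered extension $K$ of $R$.

\begin{definition}
The function $f$ is \emph{ISD in degree $D$} if $f=\max_i\min_jp_{ij}$ on $S$, for finitely many $p_{ij}\in A$ of degree at most $D$. A pair $(\alpha,\beta)$ of points of $S(K)$ is \emph{$D$-bad} if no $p\in A$ of degree at most $D$ satisfies
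\[
p(\alpha)\ge f(\alpha),\qquad p(\beta)\le f(\beta).
\]
It is \emph{bad} if it is $D$-bad for every $D$.
\end{definition}

The first item below is the criterion of \cite{Mad}, with degrees added.

\begin{proposition}\label{p:crit}~
\begin{enumerate}
\item The function $f$ is ISD in degree $D$ if and only if it has no $D$-bad pair in any ordered extension of $R$.
\item For $R=\R$, this is expressed by a formula $\iota_D(\theta)$ of the language of ordered fields, computable from $D$ and the type.
\end{enumerate}
\end{proposition}

\begin{proof}
1. An identity $f=\max_i\min_jp_{ij}$ persists in ordered extensions, by Tarski's principle. Choose $i$ with $\min_jp_{ij}(\alpha)=f(\alpha)$, and then $j$ minimizing $p_{ij}(\beta)$. This $p_{ij}$ shows that $(\alpha,\beta)$ is not $D$-bad. Conversely, if there is no $D$-bad pair, the compactness theorem gives finitely many $p_k$ of degree at most $D$ which suffice for all pairs. Then $f=\max_{a\in S}\min\{p_k: p_k(a)\ge f(a)\}$, and only finitely many sets occur here.

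2. Let $v(\alpha)$ be the vector formed by the monomials of degree at most $D$ evaluated at $\alpha$, followed by $f(\alpha)$. There are a basis $\ell_1,\dots,\ell_M$ of the real linear forms and an index $r$ such that, at $v(\alpha)$,
\[
\ell_1\gg\dots\gg\ell_r>0=\ell_{r+1}=\dots=\ell_M .
\]
Indeed, take a coordinate of largest absolute value, subtract real multiples of it from the others to make them infinitely smaller, and repeat. The basis and $r$ determine the sign of every real linear form at $v(\alpha)$. So whether $(\alpha,\beta)$ is $D$-bad is a first-order condition on the bases and indices attached to $\alpha$ and $\beta$. Finally, a given basis and index occur in some extension if and only if, for every real $c>0$, the display holds at some real point of $S$ when $x\gg y$ is read as $x>cy$.
\end{proof}

\begin{definition}
An ordered extension $K$ of $R$ is \emph{tame} if each of its elements which is bounded by an element of $R$ is infinitely close to an element of $R$. In other words, the convex hull of $R$ in $K$ has residue field $R$.
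\end{definition}

All ordered extensions of $\R$ are tame, and the real closure of a tame extension is tame.

\begin{lemma}\label{l:amalg}
Let $L$ and $L'$ be tame extensions of $R$ with a common ordered subfield $k\supset R$, and let $L'$ have finite transcendence degree over $k$. Then $L'$ embeds over $k$, as an ordered field, in a tame extension of $L$.
\end{lemma}

\begin{proof}
By induction we may assume that $k$ and $L$ are real closed and that $L'$ is the real closure of $k(y)$. If the cut of $y$ over $k$ is realized in $L$ we are done. Otherwise it extends uniquely to a cut of $L$, which orders $L(y)$.

Suppose that $L(y)$ is not tame. As $L$ is real closed, some $u=(y-r)/s$, with $r,s\in L$ and $s>0$, then has a residue $\bar u\notin R$. Take $c\in R$ with $|u|<c$. Since $r\pm cs$ do not realize the cut, there are $z_1,z_2\in k$ with $r-cs\le z_1<y<z_2\le r+cs$. The elements $(z_i-r)/s$ have residues $\rho_i\in R$, and $\rho_1<\bar u<\rho_2$. Hence $(y-z_1)/(z_2-z_1)\in L'$ has residue $(\bar u-\rho_1)/(\rho_2-\rho_1)\notin R$, a contradiction.
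\end{proof}

\begin{notation}
Valuations, denoted by $w$, are trivial on $R$. They are real valued, except on saturated elementary extensions. We write
\[
\gr k=\bigoplus_\gamma\{w\ge\gamma\}/\{w>\gamma\},
\]
and $\lt x\in\gr k$ is the leading term of $x$, with $\lt 0=0$. If $k$ is ordered and $w$ is convex, leading terms have signs. For $k\subset K$, a vector $u\in K^m$ is \emph{$k$-orthogonal} if $w(c\cdot u)=\min_iw(c_iu_i)$ for all $c\in k^m$. This depends only on the leading terms of its entries.
\end{notation}

We shall use two facts.
\begin{itemize}
\item[(V1)] If $k$ is henselian, a nested family of balls of $k$ with no common point in $k$ has none in the algebraic closure. Indeed, a ball centered in $k$ which contains an algebraic element contains the mean of its conjugates.
\item[(V2)] If $k$ is spherically complete, any two ultrametric norms on $k^m$ have a common orthogonal basis \cite[\S1.3]{BE}.
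\end{itemize}

The next lemma is a form of the embedding theorem of Basarab and Kuhlmann \cite{Ba,Ku}. We include the proof.

\begin{lemma}\label{l:lift}
Let $k\subset k'$ be valued fields, and $L$ a henselian $|k'|^+$-saturated valued field. Let $\varphi:k\to L$ be a valued embedding, and $\psi:\gr k'\to\gr L$ a graded embedding, increasing on degrees, which extends $\gr\varphi$. Then $\varphi$ extends to an embedding of $k'$ inducing $\psi$.
\end{lemma}

\begin{proof}
Replace $k'$ by its henselization, and extend $\varphi$, compatibly with $\psi$, to a maximal subfield, still called $k$. Then $k$ is henselian.

Suppose that $\xi\in\gr k'$ is homogeneous and not in $\gr k$. If $\xi$ is transcendental over $\gr k$, let $x\in k'$ and $x'\in L$ be any lifts of $\xi$ and $\psi(\xi)$. If $\xi$ is algebraic, lift its minimal polynomial, which is homogeneous and separable, to a monic $P\in k[Y]$. Hensel's lemma then gives roots $x$ of $P$ and $x'$ of $\varphi(P)$ lifting $\xi$ and $\psi(\xi)$. In both cases the leading term of a polynomial in $x$ or $x'$ (of degree less than $\deg P$ in the second case) is computed term by term. So $x\mapsto x'$ extends $\varphi$, against maximality.

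Thus $\gr k=\gr k'$. If $x\in k'\setminus k$, the balls of $k$ which contain $x$ have no common point in $k$. By (V1), each nonzero polynomial over $k$ has no root in one of these balls, and so has constant leading term on it. By saturation some $x'\in L$ lies in the images of all the balls, and again $x\mapsto x'$ extends $\varphi$. Hence $k=k'$.
\end{proof}

\section{Agreement problems}

\begin{definition}
A \emph{tower} is a chain $R\subset k_0\subset\dots\subset k_s=K$ of finitely generated extensions of $R$. If $K$ is ordered, two vectors $u,v\in K^m$ \emph{agree over $k_j$} when
\[
(c\cdot u)(c\cdot v)\ge0\qquad\text{for all }c\in k_j^m .
\]
A \emph{problem} is a tower together with a finite list of triples $(j,u,v)$. A \emph{solution} is an ordering of $K$ for which, in each triple, $u$ and $v$ agree over $k_j$.
\end{definition}

An inequality $e\ge0$ is the triple $(0,1,e)$, so a problem may include finitely many sign conditions. We now attach problems to a function $f$. Put $A_j=R[X_1,\dots,X_j]$.

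\begin{definition}\label{d:obs}
An \emph{obstruction} for $f$ consists, after a renumbering of the coordinates, of the following data: a field $K$ and points $\alpha,\beta\in K^n$ whose first $r$ coordinates are the same and algebraically independent over $R$; the tower $k_j=R(\alpha_1,\dots,\alpha_j)$ ($0\le j\le r$), $k_{r+1}=K$; two sign vectors $\sigma,\tau\in\Sigma$; ideals $I_0\subset\dots\subset I_{r+1}=A$ with given generators; and for each $j\le r$ an element $B_j\in k_j$ and a tuple $e_j$, possibly empty, of elements of $I_{j+1}$. We require:
\begin{itemize}
\item[(a)] $h_i(\alpha)=0$ exactly when $\sigma_i=0$, and $h_i(\beta)=0$ exactly when $\tau_i=0$; moreover $g=f_\sigma-f_\tau\notin I_0$;
\item[(b)] $A/I_j$ has no $A_j$-torsion, and $e_j$ spans $(I_{j+1}/I_j)\otimes_{A_j}\operatorname{Frac}A_j$;
\item[(c)] the entries of $e_j(\alpha)$ are linearly independent over $k_j$, and so are those of $e_j(\beta)$.
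\end{itemize}
The \emph{problem of the obstruction} asks that $(h_i(\alpha))$ and $(h_i(\beta))$ have signs $\sigma$ and $\tau$, that $g(\alpha)\ge0$, and, whenever $e_j$ is not empty, that:
\begin{itemize}
\item[(i)] $|\alpha_i|\le B_j$ and $|\beta_i|\le B_j$ for all $i$;
\item[(ii)] $e_j(\alpha)$ and $e_j(\beta)$ agree over $k_j$;
\item[(iii)] for each generator $G$ of $I_j$, the vectors $(e_j(\alpha),G(\alpha))$ and $(e_j(\alpha),0)$ agree over $k_j$, and likewise at $\beta$.
\end{itemize}
\end{definition}

\begin{proposition}\label{p:obs}~
\begin{enumerate}
\item For any solution of the problem of an obstruction, the pair $(\alpha,\beta)$ is bad.
\item If $f$ has a bad pair in a tame extension of $R$, it has an obstruction whose problem has a tame solution.
\end{enumerate}
\end{proposition}

\begin{proof}
1. We claim that $q(\alpha)q(\beta)>0$ for every $q\notin I_0$. Let $q\in I_{j+1}\setminus I_j$. By (b),
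\[
aq=c\cdot e_j+\sum_G q_G\,G,
\]
where $a\in A_j$ is nonzero, $c$ is a nonzero vector over $A_j$, and $G$ runs over the generators of $I_j$. By (c), $x=(c\cdot e_j)(\alpha)\ne0$. Condition (iii) gives $|\lambda G(\alpha)|\le|x|$ for all $\lambda\in k_j$, and by (i) each $q_G(\alpha)$ is bounded by an element of $k_j$. So $(aq)(\alpha)$ has the sign of $x$. The same holds at $\beta$. Since $a(\alpha)=a(\beta)$, the claim follows from (ii).

In particular $g(\alpha)>0$ and $g(\beta)>0$. If $p(\alpha)\ge f_\sigma(\alpha)$ and $p(\beta)\le f_\tau(\beta)$, then both $p-f_\sigma$ and $p-f_\tau$ are nonnegative at $\alpha$ and nonpositive at $\beta$. They therefore lie in $I_0$, and so does $g$, which contradicts (a).

2. Let $(\alpha,\beta)$ be bad, with sign vectors $\sigma,\tau$, and put $g=f_\sigma-f_\tau$. Then $g(\alpha)>0$, for otherwise $p=f_\tau$ would do. Let $\mathcal C=\{p\in A: p(\alpha)\ge0\ge p(\beta)\}$, and let
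\[
I=\{q\in A:\ |q(\alpha)|\le p(\alpha)\text{ for some }p\in\mathcal C\}
\]
be Madden's separating ideal. It is an ideal because $\mathcal C$ is stable under sums and under multiplication by $1+q^2$. If $q\notin I$, then $q(\alpha)q(\beta)>0$. Also $g\notin I$, since $g(\alpha)\le p(\alpha)$ with $p\in\mathcal C$ would allow the choice $p+f_\tau$.

The ideal $I$ is also the set of $q$ with $|q(\beta)|\le -p(\beta)$ for some $p\in\mathcal C$. To see this, let $|q(\alpha)|\le p(\alpha)$ with $p\in\mathcal C$, and choose the sign of $q$ so that $q(\beta)\ge0$. Then $p-q\in\mathcal C$ and $q(\beta)\le-(p-q)(\beta)$. The converse is symmetric. Thus $I$ is \emph{convex} at $\alpha$ and at $\beta$: with any polynomial, it contains those of smaller or equal absolute value at that point.

The ideals $(I:q)$ are convex too. Convex ideals are totally ordered by inclusion, so the associated primes of $I$ form a chain. Renumber the coordinates so that, for each associated prime $\mathfrak p$, the first $\dim A/\mathfrak p$ of them form a transcendence basis of $A/\mathfrak p$. Let $r=\dim A/I$ and
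\[
I_j=\{q: aq\in I\text{ for some nonzero }a\in A_j\}\quad(j\le r),\qquad I_{r+1}=A .
\]
Then $I_j$ is convex at both points, and it is the intersection of the primary components of $I$ of dimension at least $j$. So $I_{j+1}/I_j$ is zero or embeds in $A/\mathfrak q$, where $\mathfrak q$ is the component of dimension $j$. It becomes finite-dimensional over $\operatorname{Frac}A_j$, and we let $e_j$ be a basis. This gives (a) and (b).

As $I\cap A_r=0$, the first $r$ coordinates of $\alpha$ and of $\beta$ are algebraically independent and generate isomorphic ordered fields. By Lemma \ref{l:amalg} we may assume that they coincide, with $K=R(\alpha,\beta)$ tame. For a nonzero vector $c$ over $A_j$ we have $c\cdot e_j\notin I_j$. This gives (c) and (ii), and also (iii) by convexity of $I_j$.

Finally, if $e_j$ is not empty, the convex prime $\sqrt{\mathfrak q}$ contains for each $i$ a polynomial $aX_i^l+\cdots$ with coefficients in $A_j$ and $a\neq0$. Since $a\notin\sqrt{\mathfrak q}$, this polynomial is smaller than $|a|$ in absolute value at both points. That bounds $\alpha_i$ and $\beta_i$ by an element of $k_j$, which gives (i).
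\end{proof}

\section{Reduction to the residue fields}

A problem involves all the vectors $c$ over a function field. If $u$ and $v$ are orthogonal for a convex valuation, only leading terms matter, and we obtain finitely many conditions over residue fields. We first describe this passage by finite data. We then show that such data always exist.

\begin{definition}
A \emph{presentation} of a tower is a list $y=(y_1,\dots,y_N)$ with $k_j=R(y_1,\dots,y_{N_j})$, in which each $y_i$ is either \emph{free}, that is, transcendental over the preceding ones, or has a minimal polynomial given by some $P_i\in R[Y_1,\dots,Y_i]$ monic in $Y_i$. We put $J=\prod\partial P_i/\partial Y_i$.
\end{definition}

Presentations exist, since an algebraic generator can be multiplied by a common denominator.

\begin{definition}
A \emph{frame} consists of a tower $\kappa_0\subset\dots\subset\kappa_s$, of finitely generated subgroups $\Gamma_0\subset\dots\subset\Gamma_s$ of $\R$, and of rings
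\[
G_0\subset\dots\subset G_s=\kappa_s[t^{\Gamma_s}].
\]
Here $G_j$ is generated over $\kappa_j$ by monomials $c_\gamma t^\gamma$ ($c_\gamma\in\kappa_s^\times$) and their inverses, with $\gamma$ running over a basis of $\Gamma_j$.
\end{definition}

The lowest exponent is a valuation $w$ on $G_j$. The completion $F_j$ of $G_j$ is a field, and $\gr F_j=G_j$. An ordering of $\kappa_s$ orders $F_s$ by the sign of the leading coefficient. For $u\in G_s^m$, we let $\ini(u)\in\kappa_s^m$ be the coefficient of the lowest power of $t$ occurring in $u$, with $\ini(0)=0$.

\begin{definition}\label{d:adm}
Let $u,v\in G_s^m$ have entries which are monomials or zero. The triple $(j,u,v)$ is \emph{admissible} if $u$ and $v$ are $F_j$-orthogonal and
\begin{itemize}
\item[(P)] there are no indices $i,i'$ and no $\gamma,\gamma'\in\Gamma_j$ such that
\[
\gamma+w(u_i)<\gamma'+w(u_{i'})\quad\text{and}\quad\gamma+w(v_i)>\gamma'+w(v_{i'}).
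\]
\end{itemize}
Let $E$ be a nonempty set of indices on which the $w(u_i)$ are finite and congruent modulo $\Gamma_j$. Choose monomials $\mu_i\in G_j$ with $w(\mu_iu_i)$ constant on $E$, put $\mu_i=0$ outside $E$, and write $\mu u$ for the entrywise product. The \emph{residual triples} are the triples $(j,\ini(\mu u),\ini(\mu v))$, one for each $E$, together with those obtained by exchanging $u$ and $v$.
\end{definition}

Orthogonality of $u$ means that, for each such $E$, the entries of $\ini(\mu u)$ indexed by $E$ are linearly independent over $\kappa_j$.

\begin{lemma}\label{l:res}
If an ordering of $\kappa_s$ solves the residual triples of an admissible triple $(j,u,v)$, then any $u',v'\in F_s^m$ with leading terms $u,v$ agree over $F_j$.
\end{lemma}

\begin{proof}
Let $c\in F_j^m$ with $c\cdot u'\neq0$ and $c\cdot v'\ne0$. Let $E_u$ and $E_v$ be the sets of indices which minimize $w(c_iu_i)$ and $w(c_iv_i)$. By (P) one contains the other, say $E_v\subset E_u=E$. For $i\in E$ write $\lt c_i=\nu\lambda_i\mu_i$, where $\nu$ is a fixed monomial of $G_j$ and $\lambda_i\in\kappa_j$, and put $\lambda_i=0$ outside $E$. By orthogonality, the leading coefficients of $c\cdot u'$ and $c\cdot v'$ are $\lambda\cdot\ini(\mu u)$ and $\lambda\cdot\ini(\mu v)$, both multiplied by the coefficient of $\nu$. They have the same sign.
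\end{proof}

\begin{definition}\label{d:red}
A \emph{reduction} of a problem on the tower $(k_j)$ consists of the following.
\begin{itemize}
\item[(R1)] A tower $(k'_j)$ with $k_j\subset k_j'$ and a presentation $y$ of it. For each triple $(j,u,v)$ of the problem, a matrix $C\in GL_m(k'_j)$, a nonzero $\omega\in k_s'$, and tuples $U,V$ of polynomials over $R$ with $U(y)=\omega Cu$ and $V(y)=\omega Cv$.
\item[(R2)] A frame whose exponents are real algebraic numbers, a rational $M>0$, and a tuple $\tilde y$ with $w(\tilde y_i)\ge0$ and $\tilde y_i\in G_j$ for $i\le N_j$. We require that $\delta=w(J(\tilde y))$ be finite, and that
\[
w(P_i(\tilde y))>2\delta+M,\qquad w(Q(\tilde y))<M
\]
for every $P_i$ and every nonzero entry $Q$ of a tuple $U$ or $V$. When $\Gamma_j=0$, we also require that the $\tilde y_i$ with $i\le N_j$ and $y_i$ free be algebraically independent over $R$.
\item[(R3)] Each triple $(j,\lt U(\tilde y),\lt V(\tilde y))$ must be admissible.
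\end{itemize}
The \emph{residual problem} is the tower $(\kappa_j)$ with all the residual triples.
\end{definition}

\begin{proposition}\label{p:sound}
If the residual problem of a reduction has a solution, so does the original problem.
\end{proposition}

\begin{proof}
Let $\delta_i$ be the value of $\partial P_i/\partial Y_i$ at $\tilde y$, or $0$ if $y_i$ is free. Then $\delta_i\ge0$ and $\sum\delta_i=\delta$. We choose $z_1,z_2,\dots$ successively, with $z_i\in F_j$ for $i\le N_j$ and
\[
w(z_i-\tilde y_i)>2\delta+M-(\delta_1+\dots+\delta_i).
\]
As long as $i\le N_j$ for some $j$ with $\Gamma_j=0$, we take $z_i=\tilde y_i$. In that range $P_i(\tilde y)=0$, since it lies in $\kappa_j$ and has positive value.

Beyond that range, $F_j$ contains a field of Laurent series over $R$, and so has infinite transcendence degree. If $y_i$ is free, we can therefore take $z_i$ transcendental over $R(z_1,\dots,z_{i-1})$. Otherwise, at $(z_1,\dots,z_{i-1},\tilde y_i)$ the polynomial $P_i$ has value greater than $2\delta+M-(\delta_1+\dots+\delta_{i-1})\ge2\delta_i+M$, and its derivative has value $\delta_i$. Hensel's lemma gives a root $z_i$ as required.

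The map $y\mapsto z$ embeds each $k_j'$ in $F_j$. Since $w(z_i-\tilde y_i)>M$, the tuples $U(z),V(z)$ have the same leading terms as $U(\tilde y),V(\tilde y)$. Order $F_s$ by a solution of the residual problem. By Lemma \ref{l:res}, $\omega Cu$ and $\omega Cv$ agree over $k'_j$ for the induced ordering, so $u$ and $v$ agree over $k_j$.
\end{proof}

We turn to existence. Orthogonal bases need not exist over the given fields, and enlarging a field may destroy agreement. The next proposition enlarges the fields by limits of their own elements, which preserves it. The construction adapts Kaplansky's theory of pseudo-convergence \cite{Ka}.

\begin{proposition}\label{p:orth}
Consider a problem with $K\ne R$ and a tame solution. There are a tower $(k_j')$ with $k_j\subset k'_j$, a tame ordering of $k'_s$ and a convex valuation $w$ on $k_s'$ such that:
\begin{enumerate}
\item for each triple $(j,u,v)$, the vectors $u$ and $v$ agree over $k'_j$, and $Cu,Cv$ are both $k_j'$-orthogonal for some $C\in GL_m(k'_j)$;
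\item the residue field of $k_s'$ has smaller transcendence degree over $R$ than $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $K\neq R$ is tame, the convex hull of $R$ is a proper subring of $K$. The convex subrings containing $R$ form a finite chain. The largest proper one defines a nontrivial real valued valuation $w$.

For $j=0,1,\dots,s$ in turn, we make $k_j$ spherically complete. Each step adjoins one element $y$ to all of $k_j,\dots,k_s$. Write $k=k_j$ and $L=k_s$ for the current fields.

\smallskip
$\bullet$ Suppose that $k$ is not complete. Let $y$ be the limit, in the completion of $L$, of a Cauchy sequence of $k$ which has no limit in $k$. The extensions $k(y)/k$ and $L(y)/L$ are immediate, so $L(y)$ is naturally ordered and tame. Agreement persists by continuity.

\smallskip
$\bullet$ Suppose that $k$ is complete but not spherically complete. There are $y_n\in k$ such that the sequence $\gamma_n=w(y_{n+1}-y_n)$ is bounded and strictly increasing, and the balls $\{w(x-y_n)\ge\gamma_n\}$ have no common point in $k$. Let $y$ be the class of $(y_n)$ in a nonprincipal ultrapower of $L$, and give $L(y)$ the induced ordering. Agreement over $k_i(y)$, for $i\ge j$, holds by {\L}o\'s's theorem.

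Let $r$ be algebraic over $L$. If $r$ misses one of the balls, $\lt(y_n-r)$ is eventually constant. Otherwise it equals $\lt(y_n-y_{n+1})$. Hence each nonzero $\phi\in L(Y)$ satisfies
\[
\lt\phi(y_n)=c\,\bigl(\lt(y_n-y_{n+1})\bigr)^{l}\qquad\text{for large }n,
\]
with $c$ and $l\in\mathbb Z$ independent of $n$. So $w(\phi(y))=\lim w(\phi(y_n))$ extends $w$ to a real valued convex valuation on $L(y)$.

If $\phi(y)$ is neither infinite nor infinitesimal over $R$, then $w(\phi(y_n))=0$ for infinitely many $n$, which forces $l=0$. Then $\phi(y)$ is infinitely close to $\phi(y_N)\in L$ for large $N$. Thus $L(y)$ is tame.

If $\phi\in k(Y)$, then $l=0$ by (V1). Applying this to $\phi$ and to $\phi-\phi(y_N)$ gives $\lt\phi(y)=\lt\phi(y_N)$ for large $N$. Thus $k(y)/k$ is immediate.

\smallskip
We repeat these steps transfinitely, taking unions at limit stages. The process stops, because the immediate extensions of a valued field have bounded cardinality. Call the final fields $k_j'$.

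Let $d_j$ be the transcendence degree over $R$ of the original $k_j$, and $\rho_j$ that of the residue field of $k_j'$. Put $k'_{-1}=R$ and $d_{-1}=\rho_{-1}=0$. When stage $j$ begins, the $j$-th field is the compositum of $k_j$ and $k'_{j-1}$, and stage $j$ does not change its residue field. So $\rho_j-\rho_{j-1}\le d_j-d_{j-1}$. By Abhyankar's inequality this is strict at the first $j$ for which $w$ is nontrivial on $k_j$. This proves item 2.

For a triple $(j,u,v)$, consider the seminorms $e^{-w(c\cdot u)}$ and $e^{-w(c\cdot v)}$ on $k_j'^{\,m}$. If $w$ is trivial on $k'_j$, they are given by two flags, and we take a basis adapted to both. Suppose that $w$ is nontrivial on $k'_j$. If $u$ or $v$ is zero, we apply (V2) to the other seminorm modulo its kernel. If neither is zero, the two kernels coincide. Indeed, if $c\cdot u=0\ne c\cdot v$ and $c'\cdot u\ne0$, then $c+\lambda c'$ violates agreement for some small $\lambda\in k'_j$. We then apply (V2) modulo the common kernel. In each case the basis obtained gives the rows of $C$.

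Finally, replace the $k_j'$ by finitely generated subfields containing the $k_j$ and the entries of the matrices.
\end{proof}

\begin{proposition}\label{p:exist}
A problem with $K\neq R$ and a tame solution has a reduction whose residual problem has a tame solution, and for which $\kappa_s$ has smaller transcendence degree than $K$.
\end{proposition}

\begin{proof}
Take the fields, the valuation and the matrices of Proposition \ref{p:orth}. Choose a presentation with $w(y_i)\ge0$; it suffices to arrange this for the free generators. Clearing denominators gives (R1), where we use the zero polynomial for entries which vanish. Let $\mathcal Q$ consist of $J$, the variables $Y_i$ with $y_i$ free, and the nonzero entries of the tuples $U,V$.

Let $\widehat F_j$ be the completion of the graded ring $\gr k'_j$. These fields form a chain of henselian fields with $\gr\widehat F_j=\gr k'_j$. Take a sufficiently saturated elementary extension of this chain. By Lemma \ref{l:lift} we can embed $k_0',k_1',\dots$ successively in its members, over $R$, inducing the inclusions on graded rings. The image of $y$ satisfies the conditions
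\[
z_i\in\widehat F_j\ \ (i\le N_j),\quad w(z_i)\ge0,\quad P_i(z)=0,\quad \lt Q(z)=\lt Q(y)\ \ (Q\in\mathcal Q).
\]
They are first-order with parameters in $\widehat F_s$, so they have a solution $z$ in the original chain.

Choose a positive rational $M$ greater than all the $w(Q(y))$. Truncating the series $z_i$ beyond the exponent $2w(J(y))+M$ gives elements $\tilde y_i\in\gr k_j'$ which satisfy the inequalities of (R2), with $\lt Q(\tilde y)=\lt Q(y)$. If $w$ is trivial on $k'_j$, then $\tilde y_i=y_i$ for the free generators of $k_j'$.

Choose nested graded subrings $G_j\subset\gr k'_j$ as follows. Each is generated, over $R$ and under inversion of nonzero homogeneous elements, by finitely many homogeneous elements. These include the components of the $\tilde y_i$ for $i\le N_j$, and an element of nonzero degree if $\gr k_j'$ has one. Let $\kappa_j$ be the part of degree zero and $\Gamma_j$ the group of degrees. Choosing positive elements of $G_s$ in the degrees of a basis of $\Gamma_s$ identifies $G_s$ with $\kappa_s[t^{\Gamma_s}]$. We obtain a frame, in which $\kappa_s$ is a subfield of the residue field of $k_s'$. It inherits a tame ordering and has smaller transcendence degree than $K$.

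Consider a triple, and write $u=U(y)$, $v=V(y)$. These vectors are $k'_j$-orthogonal, so their leading terms are $F_j$-orthogonal. Suppose that (P) fails for $i,i',\gamma,\gamma'$. Take $c_i,c_{i'}\in k_j'$ of values $\gamma,\gamma'$ with $c_iu_i>0>c_{i'}v_{i'}$, and let the other entries of $c$ be zero. Then $c\cdot u>0>c\cdot v$, which is impossible. Likewise, if a vector $\lambda$ over $\kappa_j$ violated a residual triple, lifts of the $\lambda_i\mu_i$ to $k_j'$ would violate the agreement of $u$ and $v$. So (R3) holds, and the ordering of $\kappa_s$ solves the residual problem.

It remains to make the exponents algebraic. The inclusion $\Gamma_s\subset\R$ enters (R2), (R3) and the residual triples only through finitely many inequalities. This needs an argument only for (P). For nonzero entries, (P) says that no element of $\Gamma_j$ lies strictly between $w(u_i)-w(u_{i'})$ and $w(v_i)-w(v_{i'})$. If $\Gamma_j$ has rank at least two it is dense, and this means that the two differences are equal. If its rank is at most one, this amounts to comparing them with each other and with at most two elements of $\Gamma_j$. Zero entries are treated in the same way, with infinite endpoints. We may therefore move a basis of $\Gamma_s$ slightly, to $\Q$-independent real algebraic numbers.
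\end{proof}

\section{Examples}

\begin{example}\label{ex:nash}
\emph{Half-branches are not enough.} In $\R^3$ let
\[
S_\pm=\{(s,x,y):\ 1\le s\le2,\ 0\le x\le \tfrac12,\ y=\sqrt s\,x\pm x^2\}.
\]
Let $f=x^2$ on $S_+$ and $f=0$ on $S_-$. Take $\alpha\in S_+$ and $\beta\in S_-$ with the same $s$ and $x$, where $s$ is transcendental and $x>0$ is infinitesimal over $\R(s)$. Put
\[
I_0=I_1=(x,y)^3+(y^2-sx^2),\qquad e_1=(1,x,y,x^2,xy).
\]
Since $\sqrt s\notin\R(s)$, a nonzero $\R(s)$-combination of $e_1$ has the same leading term at $\alpha$ and $\beta$, of order at most $2$ in $x$. The generators of $I_1$ have order at least $3$. So we have an obstruction and a solution, and $f$ is not ISD.

However, no pair of half-branches is bad. The only nontrivial case is that of $\alpha\in S_+$ and $\beta\in S_-$ issuing from the same point $(s_0,0,0)$. There we can take $p=2(y-T(s)x)$, where $T$ is a Taylor polynomial of $\sqrt s$ at $s_0$ of high order. This is why we need towers of function fields.
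\end{example}

\begin{example}\label{ex:number}
\emph{The number of polynomials cannot be bounded.} For $\eta>0$, let $S$ be the union of the half-cones $z=\sqrt{x^2+y^2}$ and $(1+\eta)z=\sqrt{x^2+y^2}$. Let $f=0$ on the first and $f=z$ on the second. This function is ISD in degree $1$: take the maximum of $0$ and of the forms $c(x\cos\phi+y\sin\phi-z)$, for $c$ large and enough angles $\phi$, and then the minimum with $z$.

Suppose that $f$ has a representation with $N$ polynomials of any degree. The cones meet the plane $z=1$ in two circles. For $a$ on the outer one and $b$ on the inner one, apply the first part of the proof of Proposition \ref{p:crit} to $(\epsilon a,\epsilon b)$, with $\epsilon$ infinitesimal. One of the $N$ linear parts is then positive at $a$ and nonpositive at $b$. The zero lines of the linear parts cut the outer circle into at most $2N$ open arcs, and so no chord of such an arc meets the inner circle. Hence $2N\arccos(1/(1+\eta))\ge\pi$, and $N\to\infty$ as $\eta\to0$.
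\end{example}

\section{Certificates and their properties}

\begin{definition}
A \emph{certificate} for $f$ is an obstruction followed by a finite sequence of reductions. The first reduction applies to the problem of the obstruction, and each later one to the preceding residual problem. All fields of the last problem must equal $R$, and the ordering of $R$ must solve it.
\end{definition}

\begin{proposition}\label{p:cert}
A function which has a certificate is not ISD. A function which has a bad pair in a tame extension of $R$ has a certificate.
\end{proposition}

\begin{proof}
The first statement follows from Propositions \ref{p:sound}, \ref{p:obs} and \ref{p:crit}. For the second, apply Proposition \ref{p:obs}, and then Proposition \ref{p:exist} until the transcendence degree is zero.
\end{proof}

\begin{proposition}\label{p:def}
For each type there is a computable sequence of formulas $\chi_1(\theta),\chi_2(\theta),\dots$ of the language of ordered fields with the following property. Over every real closed field, the function with coefficients $\theta$ has a certificate if and only if some $\chi_l(\theta)$ holds.
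\end{proposition}

\begin{proof}
We use two standard facts about ideals with a given number of generators of bounded degree. First, membership, elimination, and contraction from $R(Y_1,\dots,Y_j)[Y]$ are computed by Gr\"obner basis algorithms, which use only field operations and tests for zero. These algorithms stop over every field. By compactness their computation trees are finite, so their results are described by computable formulas in the coefficients. Second, a proper ideal $I$ is prime as soon as $pq\in I$ implies $p\in I$ or $q\in I$ for all $p,q$ of degree below a computable bound \cite{DS,ST}. So primality is also expressed by a computable formula.

Give every tower in a certificate by a presentation, and every element of a field as a quotient of polynomials in the generators. Call the \emph{format} of the certificate all its data other than the coefficients in $R$. It includes the numbers and degrees of the polynomials, and the exponents of the monomials which occur in the frames. Formats can be enumerated. For a fixed format, the requirements are as follows.
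\begin{itemize}
\item A list of monic $P_i$ is a presentation if and only if it generates a prime ideal. Equalities in the field are then tests of membership.
\item Algebraic independence is tested by elimination. An inclusion of towers is given by images of the generators, which must satisfy the $P_i$, the free ones being algebraically independent.
\item The reduced monomials in the $y_i$ with $i>N_j$ are linearly independent over $k_j$. So, after clearing denominators, linear independence over $k_j$ is a rank condition on a matrix with entries in $k_j$. This covers (c) in Definition \ref{d:obs}, and the orthogonality in Definition \ref{d:adm}.
\item In (b) of Definition \ref{d:obs}, the absence of torsion says that $I_j$ equals a contraction. For the spanning condition, we add to the data relations which express in terms of $e_j$ the generators of $I_{j+1}$ and the products of the entries of $e_j$ by the $X_i$.
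\item The values and leading terms in (R2) and (R3) are determined by the vanishing or nonvanishing of finitely many elements of $\kappa_s$. The remaining conditions on exponents, including (P), are decided by computing with real algebraic numbers, as at the end of the proof of Proposition \ref{p:exist}.
\item Agreement over $R$ of two vectors with entries in $R$ is first-order.
\end{itemize}
We let $\chi_l$ say that there exist coefficients forming a certificate of the $l$-th format.
\end{proof}

\section{Applications}

\begin{theorem}[Degree bound]\label{th:main}
There is a computable function $D(n,d)$ with the following property. If a piecewise polynomial function of complexity at most $d$ on a semialgebraic subset of $\R^n$ is ISD, then it is ISD in degree $D(n,d)$.

The coefficient vectors of the ISD functions of a given type form a semialgebraic set, which is defined over $\Q$ and can be computed from the type.
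\end{theorem}

\begin{proof}
Fix a type. We claim that, for some $D$, the sentence
\[
\forall\theta\ \bigl(\iota_D(\theta)\vee\chi_1(\theta)\vee\dots\vee\chi_D(\theta)\bigr)\tag{$\star$}
\]
holds in $\R$. Otherwise choose a counterexample $\theta_D$ for each $D$. By Proposition \ref{p:crit}, it has a $D$-bad pair in some ordered extension $K_D$ of $\R$.

Take the ultraproduct along a nonprincipal ultrafilter on the indices $D$. We get a real closed field $R$, an ordered extension $K$, a function $f$ with coefficients $\theta$ in $R$, and a pair of points of $S(K)$. The field $K$ is tame over $R$, as one sees by taking standard parts in each $K_D$. The pair is bad, because a polynomial over $R$ comes from a sequence of real polynomials of bounded degree. By Proposition \ref{p:cert}, $f$ has a certificate, so some $\chi_l(\theta)$ holds. Then $\chi_l(\theta_D)$ holds for some $D\ge l$, a contradiction.

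We find a $D$ satisfying $(\star)$ by applying Tarski's decision procedure to $D=1,2,\dots$ in turn. An ISD function has no certificate, so it satisfies $\iota_D$. Hence $\iota_D$ defines the set of ISD functions of this type. For given $n$ and $d$ there are finitely many types, and we let $D(n,d)$ be the largest of their bounds.
\end{proof}

By Example \ref{ex:number}, the theorem would be false with the number of polynomials in place of their degree.

\begin{theorem}[Decidability]\label{th:decide}~
\begin{enumerate}
\item There is an algorithm which, given a piecewise polynomial function with real algebraic coefficients on a semialgebraic set, decides whether it is ISD, and produces a representation if it is.
\item There is an algorithm which, given $n$ and $d$, decides whether the Pierce--Birkhoff conjecture holds for all functions of complexity at most $d$ on $\R^n$. If it does not, the algorithm produces a counterexample with real algebraic coefficients.
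\end{enumerate}
\end{theorem}

\begin{proof}
For item 1, evaluate $\iota_{D(n,d)}$ at the given coefficients. If it holds, look for a representation with $1,2,\dots$ polynomials of that degree; each attempt is an existential sentence of real algebra. For item 2, the conditions that $S=\R^n$ and that $f$ is continuous are first-order in $\theta$. So the counterexamples of each type form a computable semialgebraic set over $\Q$. We can test it for emptiness, and find an algebraic point when it is not empty.
\end{proof}

One might hope for a different kind of answer, in which a few more operations are added to sup and inf so as to reach every continuous piecewise polynomial function. We end by ruling this out. Call \emph{$k$-ary superpositions} the smallest class of functions on $\R^n$ which contains the coordinates and is closed under composition with continuous piecewise polynomial maps $\R^k\to\R$. For $k\ge2$ it contains all ISD functions.

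For $m\ge5$, consider pairs $(X,Y)$ of real symmetric $m\times m$ matrices, and put
\[
h=\min_{i\ne j}\bigl((XY)_{ii}-(m-1)|(XY)_{ij}|\bigr),\qquad
f_m=\begin{cases}h&\text{if }h>0\text{ and }\det X>0,\\0&\text{otherwise.}\end{cases}
\]
Where $h>0$, the matrix $XY$ is strictly diagonally dominant, so $\det X\ne0$. Hence $f_m$ is continuous and piecewise quadratic. The function $f_5$ is the counterexample of \cite{LLR}. The points $z_0,z_\pm$ below, and the description of the quadrics through $z_0$, are taken from there.

\begin{theorem}[No repair of bounded arity]\label{th:arity}
If $k<2m-2$, then $f_m$ is not a $k$-ary superposition.
\end{theorem}

\begin{proof}
Let $W$ be an $m\times m$ matrix of indeterminates. Order $\R(W,\epsilon,t)$ so that $\epsilon>0$ is infinitesimal over $\R(W)$ and $t>0$ is infinitesimal over $\R(W,\epsilon)$, and work in its real closure. We write $O(\epsilon)$ for an element bounded by an $\R(W)$-multiple of $\epsilon$, and $O(t^3)$ for one bounded by an $\R(W,\epsilon)$-multiple of $t^3$. Let $z_\pm$ be the pair
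\begin{align*}
X&=W\diag(1,1,\epsilon^2,\dots,\epsilon^2,\pm\epsilon)\,W^{\mathsf T},\\
Y&=W^{-\mathsf T}\diag(\epsilon^2,\epsilon^2,1,\dots,1,\pm\epsilon)\,W^{-1},
\end{align*}
and let $z_0$ be its value at $\epsilon=0$. At $z_\pm$ we have $XY=\epsilon^2\,\mathrm{Id}$. So the points $\alpha=tz_+$ and $\beta=tz_-$ satisfy $f_m(\alpha)=t^2\epsilon^2$ and $f_m(\beta)=0$.

\smallskip
\emph{The real forms of degree at most two vanishing at $z_0$ are the elements of the space $\mathcal N$ of forms $\tr(TXY)$, with $T$ a real matrix.} Such a form vanishes on the closure of the set of real specializations of $z_0$. This closure is stable under separate positive scalings of $X$ and $Y$, so we may consider bihomogeneous forms. It contains $(X,0)$ and $(0,Y)$ for all positive semidefinite $X,Y$ of rank at most two. By polarization, this excludes nonzero forms in $X$ alone or in $Y$ alone. It also contains $(aa^{\mathsf T},bb^{\mathsf T})$ whenever $a^{\mathsf T}b=0$. So a bilinear form vanishing at $z_0$ takes on all pairs $(aa^{\mathsf T},bb^{\mathsf T})$ a value $(a^{\mathsf T}b)(b^{\mathsf T}Ta)$, and therefore equals $\tr(TXY)$.

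\smallskip
\emph{A nonzero element of $\mathcal N$ has rank at least $2m-2$.} Its rank is twice that of the map $X\mapsto TX+XT^{\mathsf T}$. This map is injective if $T$ is a nonzero scalar. Otherwise choose $a$ with $Ta$ not parallel to $a$. The image of $ab^{\mathsf T}+ba^{\mathsf T}$, restricted to $a^\perp$ as a bilinear form, is the symmetric product of $Ta$ and $b$. It is nonzero unless $b$ is parallel to $a$, so the map has rank at least $m-1$.

\smallskip
Call a semialgebraic function $\phi$ \emph{regular} if there is one real polynomial $p$ with $\phi=p+O(t^3)$ at both $\alpha$ and $\beta$. The function $f_m$ is not regular. Indeed, if $p(\beta)=O(t^3)$, the parts of $p$ of degree at most two vanish at $z_-$, and hence at $z_0$. So they lie in $\mathcal N$ and vanish at $z_+$ as well, and $p(\alpha)=O(t^3)$. The coordinates are regular. It remains to show that $\Phi(\phi_1,\dots,\phi_k)$ is regular whenever the $\phi_i$ are regular and $\Phi$ is continuous and piecewise polynomial.

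Let $p_i$ be a polynomial attached to $\phi_i$. Polynomial automorphisms of $\R^k$ can be absorbed in $\Phi$. So we may assume that all $p_i(0)=0$, that $p_1,\dots,p_r$ have independent linear parts $\ell_i$, and that the other $p_i$ have no linear part. Let $\mathcal L$ be the span of the products $\ell_i\ell_j$. Since $r<2m-2$, we have $\mathcal L\cap\mathcal N=0$. We may also change the last $k-r$ coordinates linearly, and add to them quadratic forms in the first $r$. In this way we arrange that the quadratic parts $q_i$ of the $p_i$ are independent modulo $\mathcal L+\mathcal N$ for $r<i\le r'$, and lie in $\mathcal N$ for $i>r'$.

On the segment joining $(\phi_i(\alpha))$ to $(\phi_i(\beta))$, the coordinates $y_i$ then satisfy
\[
y_i=\begin{cases}t\,(\ell_i(z_0)+O(\epsilon))&i\le r,\\ t^2(q_i(z_0)+O(\epsilon))&r<i\le r',\\ c_it^2\epsilon^2+O(t^3)&i>r',\end{cases}
\]
with real constants $c_i$. Let $Q$ be a real polynomial which vanishes at some point of the segment. Give weight $1$ to $y_1,\dots,y_r$ and weight $2$ to the other variables. The parts of $Q$ of weight $0$ and $1$ vanish, since $z_0$ satisfies no real linear equation. Write the part of weight $2$ as $q(y_1,\dots,y_r)+\sum_{i>r}\lambda_iy_i$. The form $q(\ell)+\sum_{r<i\le r'}\lambda_iq_i$ vanishes at $z_0$, so it lies in $\mathcal N$. Hence $q=0$ and $\lambda_i=0$ for $i\le r'$. It follows that $\sum_{i>r'}\lambda_ic_i=0$, and that $Q=O(t^3)$ on the whole segment.

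Along the segment, $\Phi$ is given by finitely many real polynomials in succession. By continuity, the difference of two consecutive ones vanishes at a point of the segment, so it is $O(t^3)$ throughout. If $Q_1$ is the first of them, the polynomial $Q_1(p_1,\dots,p_k)$ shows that $\Phi(\phi_1,\dots,\phi_k)$ is regular.
\end{proof}

\end{document}
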